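\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathscr X}\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathcal E}\newcommand{\F}{\mathcal F}\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}\newcommand{\K}{\mathcal K}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\M}{\mathfrak M}\newcommand{\B}{\mathfrak B}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Pic}{Pic}
\newcommand{\uHom}{\underline{\Hom}}

\title[Sheaves framed along a divisor]{Sheaves framed along a divisor on projective stacks of arbitrary dimension}
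\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\X$ be a projective stack over an algebraically closed field, $\D$ an effective Cartier divisor, and $\F$ a pure sheaf on $\D$. We study pure sheaves on $\X$ whose restriction to $\D$ is identified with $\F$. Under a numerical positivity condition on $\D$, we show that their moduli stack, for a fixed Hilbert polynomial, is the quotient of a quasi-projective scheme by a unipotent group. There are no assumptions on the singularities, the characteristic or the stability of $\F$, and the sheaves may have any dimension $\ge2$. The scheme is projective over an affine scheme if $\D$ is semiample. The group is trivial, so that the scheme is a fine moduli space, if $\Hom(\F,\F(-j\D))=0$ for all $j\ge 1$. This strengthens the theorem of Bruzzo and Sala on two-dimensional orbifolds. We also prove that the last condition cannot be relaxed to Lehn's condition that $\F$ be simplifying: Lehn's separated algebraic space of framed vector bundles need not be a scheme, even for a smooth ample curve in a rational surface.
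\end{abstract}

\maketitle

\section{Introduction}

Framed instantons on $\mathbb R^4$ correspond to vector bundles on $\mathbb P^2$ trivialized along a line \cite{Do}. The moduli space of torsion-free sheaves with such a trivialization has two basic properties, both visible in its ADHM description \cite{Nak}. It is a quasi-projective fine moduli scheme, and it is projective over an affine variety, the space of ideal instantons. One would like to have the same properties when $\mathbb P^2$, the line and the trivial bundle are replaced by a stack $\X$, a divisor $\D$ and a sheaf $\F$ on it.

Two approaches have been followed. The first shows that framed sheaves are stable in the sense of Huybrechts and Lehn \cite{HL1,HL2}. It yields quasi-projective schemes, but needs $\F$ to be close to semistable. It was carried out on smooth surfaces in \cite[Cor.~2.24]{HL1} and by Bruzzo and Markushevich \cite{BM}; see \cite{BMT} for the associated Uhlenbeck spaces. Bruzzo and Sala \cite{BS} extended the theory of stability to projective stacks. They deduced the existence of a quasi-projective fine moduli space \cite[Thm.~1.3]{BS} when $\X$ is a two-dimensional orbifold in characteristic zero, $\D$ is a smooth, big and nef curve whose image contains the singularities of the coarse space, $\F$ is a ``good'' framing bundle, and the generating sheaf satisfies a further condition. Later results of this kind treat a singular compactification of $\C^2/\Gamma$ \cite{Ga}, the trivial framing on a hyperplane of $\mathbb P^d$ \cite{CR}, and two-dimensional sheaves on smooth fourfolds with a semistable framing on an ample divisor \cite{AKL}.

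The second approach does not use stability. Lehn \cite{Le} calls $\F$ \emph{simplifying} if $\Hom(\E,\E'(-\D))=0$ for any two framed bundles $\E,\E'$. For such $\F$, on a smooth projective variety with $\D$ big and nef, he constructed a fine moduli space of framed bundles as a separated algebraic space. A sufficient condition for being simplifying is
\begin{equation}\label{V}\tag{V}
\Hom(\F,\F(-j\D))=0\qquad\text{for all }j\ge1 .
\end{equation}
For a vector bundle satisfying \eqref{V} on a smooth curve in a smooth complex surface, Nevins \cite{Ne} proved that the moduli functor is represented by a scheme.

Our setting is the following. Let $\X$ be any projective stack over an algebraically closed field $k$, let $\D\subset\X$ be an effective Cartier divisor, and let $\F$ be a pure sheaf of dimension $e-1\ge1$ on $\D$. A \emph{$(\D,\F)$-framed sheaf} is a pure sheaf $\E$ of dimension $e$ on $\X$ with an isomorphism $\E_{|\D}\simeq\F$. We write $\M(P)$ for the moduli stack of those with Hilbert polynomial $P$. Degrees are taken with respect to a fixed polarization, and \emph{we assume throughout that}
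\begin{equation}\label{D}\tag{D}
\text{$\cO(\D)$ has positive degree on every integral closed substack of dimension $e$.}
\end{equation}
For torsion-free sheaves on an irreducible stack this only says that $\D\neq\emptyset$. If $\D$ is ample it holds for every $e$.

\begin{theorem}\label{thm:main}
Assume that
\begin{equation}\label{P}\tag{P}
\text{$\cO(\D)$ has positive degree on every irreducible component of $\operatorname{supp}\F$.}
\end{equation}
Then there is a connected unipotent group $U$, which is trivial if \eqref{V} holds, with the following properties for every polynomial $P$.
\begin{enumerate}
\item[(i)] $\M(P)\simeq[Q/U]$ for a quasi-projective scheme $Q$.
\item[(ii)] If $\cO(\D)$ is semiample, the $k$-algebra $H^0(Q,\cO_Q)$ is finitely generated and $Q$ is projective over its spectrum.
\item[(iii)] The tangent space of $\M(P)$ at $\E$ is $\Ext^1(\E,\E(-\D))$, and $\M(P)$ is smooth at $\E$ if $\Ext^2(\E,\E(-\D))=0$.
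\end{enumerate}
In particular, under \eqref{V} there is a quasi-projective fine moduli space of $(\D,\F)$-framed sheaves with Hilbert polynomial $P$, and it is projective over an affine scheme if $\cO(\D)$ is semiample.
\end{theorem}

Here $\X$ and $\D$ may be reducible and nonreduced, and $\F$ need not be locally free. The divisor need not be big: a line times a curve $C$ in $\mathbb P^2\times C$ satisfies all the assumptions on $\D$. Theorems 1.3 and 1.4 of \cite{BS} are special cases, and their moduli spaces turn out to be projective over affine schemes (Remark \ref{rem:good}). In part (i), positivity is needed essentially only for boundedness.

\begin{theorem}\label{thm:open}
Without assuming \eqref{P}, every quasi-compact open substack of $\M(P)$ is the quotient of a quasi-projective scheme by a unipotent group. It is a quasi-projective scheme if \eqref{V} holds.
\end{theorem}

For torsion-free sheaves, \eqref{V} is the weakest condition on $\D$, its normal bundle and $\F$ which ensures that $\M(P)$ is a scheme (Proposition \ref{prop:sharp}). On a given $\X$, however, it is natural to expect quasi-projectivity whenever Lehn's fine moduli space exists. This is false.

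\begin{theorem}\label{thm:example}
There are a smooth complex projective rational surface $X$, a smooth ample curve $D\subset X$ and a simplifying vector bundle $F$ of rank $26$ on $D$ such that the moduli space of $(D,F)$-framed vector bundles is a separated algebraic space which is not a scheme.
\end{theorem}

So the group $U$ cannot be dispensed with even when it acts freely and properly. We do not have a necessary and sufficient condition for $\M(P)$ to be a scheme on a given $\X$.

Section \ref{sec:prel} contains the preliminaries. In Section \ref{sec:nbhd} we prove Theorem \ref{thm:open}. The method of that section, which restricts to the infinitesimal neighbourhoods of $\D$ and then maps to a Grassmann bundle, is due to Nevins \cite{Ne} in the case he considers. In Section \ref{sec:bdd} we prove boundedness, extending the estimates of \cite{Le} and \cite[Sect.~5]{BS}. In Section \ref{sec:proper} we prove Theorem \ref{thm:main}(ii) by constructing global functions on $Q$ as determinants. Section \ref{sec:ex} contains the examples.

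\subsection*{Conventions}
A \emph{projective stack} is a tame separated Deligne--Mumford stack of finite type over $k$ with a projective coarse moduli scheme $\pi\colon\X\to X$ and a generating sheaf $\G$ \cite{Ni,OS}. We fix $\G$ and an ample line bundle $\cO_X(1)$, which we may take to be very ample. We write $\E(m)=\E\otimes\pi^*\cO_X(m)$, $\I=\cO(-\D)$ and $\F_j=\F(-j\D)$. Pullbacks along projections are usually omitted from the notation.

\section{Framed sheaves on projective stacks}\label{sec:prel}

In this section we collect some standard facts and introduce the moduli stack.

\subsection{Preliminaries}\label{ss:prel}
The functor $F_\G(\E)=\pi_*(\E\otimes\G^\vee)$ is exact, commutes with base change, satisfies the projection formula, and preserves coherence and flatness over a base. The map $\pi^*F_\G(\E)\otimes\G\to\E$ is surjective. Hence $F_\G$ is faithful and preserves supports, and $\E$ is pure if and only if $F_\G(\E)$ is (see \cite{OS,Ni} and \cite[Sect.~2]{BS}). The Hilbert polynomial and the regularity of $\E$ are those of $F_\G(\E)$. For a flat family $\E$ of $m$-regular sheaves over $S$, the sheaf
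\[ W_m(\E)=p_{S*}\mathcal Hom(\G(-m),\E) \]
is a vector bundle which commutes with base change, and $W_m(\E)\otimes\G(-m)\to\E$ is surjective.

Let $S$ be affine of finite type, and let $\K,\mathcal H$ be coherent on $\X\times S$ with $\mathcal H$ flat over $S$. Choose a presentation $\cP_1\to\cP_0\to\K\to0$, where $\cP_i$ is a sum of copies of $\G(-m_i)$ with $m_i\gg0$. The functor $\uHom(\K,\mathcal H)$ on $S$-schemes is then the kernel of a map of vector bundles $\uHom(\cP_0,\mathcal H)\to\uHom(\cP_1,\mathcal H)$. So it is an affine scheme. The locus in $S$ where its fibre vanishes is open, and over this locus it is the zero section.

Since $\X$ is tame, there are $a>0$ and an effective Cartier divisor $D\subset X$ with $\pi^*D=a\D$. Let $L=\cO_X(D)$ and let $t\in H^0(L)$ be the equation of $D$. Up to a positive factor, the degree in \eqref{D} and \eqref{P} is the number $L\cdot\cO_X(1)^{\dim Z-1}\cdot Z$, where $Z\subset X$ is the image of the substack. By specialization, \eqref{D} persists after extending the ground field.

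\begin{lemma}\label{lem:van}
Let $K\supset k$ be a field and $E$ a pure sheaf of dimension $n\ge1$ on $X_K$. Assume that $L$ has positive degree on all components of its support. Then $H^0(E\otimes L^{-j})=0$ and $H^n(E\otimes L^j)=0$ for $j\gg0$.
\end{lemma}
\begin{proof}
$E$ has a finite filtration whose quotients are torsion-free of rank one on reduced components $Y$ of its support. Each quotient embeds in some $\cO_Y(l)$, and $\cO_Y(l)\otimes L^{-j}$ has negative degree for $j\gg0$. This proves the first claim. By Serre duality $H^n(E\otimes L^j)$ is dual to $H^0(E^*\otimes L^{-j})$, where $E^*=\mathcal Ext^{-n}(E,\omega_{X_K}^\bullet)$ is pure with the same support as $E$ \cite[Sect.~1.1]{HL3}. So the second claim follows from the first.
\end{proof}

Under \eqref{P} the lemma applies to all twists of the pure sheaf
\[ F=\bigoplus_{j=0}^{a-1}F_\G(\F_j). \]
Since $\F$ is a quotient of some $\G(-m)^{\oplus r}$ and $F_\G(\F_{j+a})=F_\G(\F_j)\otimes L^{-1}$, there is then an integer $n_0\ge1$ with
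\begin{equation}\label{eq:n0}
\Hom(\F,\F_j)=0\qquad\text{for all } j\ge n_0 .
\end{equation}
If \eqref{V} holds we take $n_0=1$.

\subsection{The moduli stack}
\begin{definition}
An object of $\M(P)$ over a scheme $S$ is a finitely presented $S$-flat sheaf $\E$ on $\X\times S$, whose fibres are pure of dimension $e$ with Hilbert polynomial $P$, together with an isomorphism $\phi\colon\E_{|\D\times S}\to\F$. Isomorphisms are required to commute with $\phi$.
\end{definition}

The stack of coherent sheaves on $\X$ is algebraic and locally of finite type \cite[Sect.~2]{Ni}. The conditions that $\E$ be pure and that $\dim\E_{|\D}<e$ are open (for purity, apply \cite[Prop.~2.3.1]{HL3} to $F_\G(\E)$). They imply that $\E(-\D)\to\E$ is injective on fibres, hence injective with flat cokernel. Now $\M(P)$ is an Isom functor over this open substack. By Section \ref{ss:prel}, it is algebraic and locally of finite type, and has affine diagonal.

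\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
The argument is standard, cf.\ \cite{HL2,BS}. Choose a surjection $q\colon\cP=\G(-m)^{\oplus r}\to\E$ with $\Ext^i(\cP,\E(-\D))=0$ for $i>0$. Let $\K=\ker q$ and $\cP'=\ker(\cP\to\F)$. An infinitesimal deformation of the quotient $\cP'\to\cP'/\K=\E(-\D)$ is the same as a deformation of $(\E,\phi)$ together with a lift of $q$ commuting with the maps to $\F$. Along a small extension such lifts exist and form a torsor under $\Hom(\cP,\E(-\D))$. By the deformation theory of quotients, the tangent space is the cokernel of $\Hom(\cP,\E(-\D))\to\Hom(\K,\E(-\D))$, which is $\Ext^1(\E,\E(-\D))$. The obstructions lie in $\Ext^1(\K,\E(-\D))=\Ext^2(\E,\E(-\D))$.
\end{proof}

\section{Restriction to the infinitesimal neighbourhoods of $\D$}\label{sec:nbhd}

In this section we do not assume \eqref{P}.

\subsection{Framed sheaves on $n\D$}
\begin{definition}
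An object of the stack $\B_n$ over $S$ is a finitely presented sheaf $\E_n$ on $n\D\times S$ with an isomorphism $\phi\colon\E_n/\I\E_n\to\F$, such that the induced surjections $\F_j\to\I^j\E_n/\I^{j+1}\E_n$ are isomorphisms for all $j<n$.
\end{definition}
Such a sheaf is $S$-flat. Restriction gives morphisms $\M(P)\to\B_{n+1}\to\B_n$, and $\B_1=\Spec k$.

\begin{lemma}\label{lem:lift}
Let $S$ be affine of finite type, $\E_n\in\B_n(S)$, and $q\colon\cP=\G(-m)^{\oplus r}\to\E_n$ a surjection with kernel $\K$. Consider the functor $Y$ on $S$-schemes of pairs formed by a lift $\E_{n+1}\in\B_{n+1}$ of $\E_n$ and a lift $\tilde q\colon\cP\to\E_{n+1}$ of $q$. Then $\tilde q\mapsto\tilde q_{|\K}$ identifies $Y$ with a closed subscheme of $\uHom(\K,\F_n)$.
\end{lemma}
\begin{proof}
As $\E_n$ is flat, $\K$ commutes with base change. Given a pair, $\tilde q$ is surjective by Nakayama's lemma, so the pair has no automorphisms. The map $u=\tilde q_{|\K}$ takes values in $\I^n\E_{n+1}=\F_n$. Its restriction to $\cP(-n\D)=\I^n\cP\subset\K$ is the twist of the surjection $\phi q\colon\cP\to\F$. This is a closed condition on $u$.

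Conversely, let $u\colon\K\to\F_n$ satisfy this condition. Then $\I^{n+1}\cP\subset\ker u$ and $\K=\I^n\cP+\ker u$. So $\E_{n+1}=\cP/\ker u$ is a sheaf on $(n+1)\D$ which restricts to $\E_n$, and $u$ induces the inverse of the canonical map $\F_n\to\I^n\E_{n+1}=\K/\ker u$. The two constructions are inverse to each other.
\end{proof}

\begin{proposition}\label{prop:B}
\textup{(i)} $\B_n\simeq[A_n/U_n]$, where $A_n$ is an affine scheme of finite type and $U_n$ is a connected unipotent group, with $U_1$ trivial.

\textup{(ii)} If $\Hom(\F,\F_n)=0$, the morphism $\B_{n+1}\to\B_n$ is affine and of finite type.
\end{proposition}
\begin{proof}
(i) Choose $m$ such that $\F_0,\dots,\F_{n-1}$ are $m$-regular. For $i\le n$, the vector bundle $W_m(\E_i)$ on $\B_i$ has a filtration whose graded pieces are the constant bundles $W_m(\F_j)$, $j<i$. Let $A_i\to\B_i$ parameterize the splittings of this filtration. It is a torsor under the group $U_i$ of block unitriangular automorphisms of $V_i=\bigoplus_{j<i}W_m(\F_j)$.

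We have $A_1=\Spec k$. A splitting of $W_m(\E_{i+1})$ consists of a splitting $V_i\to W_m(\E_i)$ and a lift of it to $W_m(\E_{i+1})$. So $A_{i+1}$ is the functor $Y$ of Lemma \ref{lem:lift} for $S=A_i$ and the evaluation map $V_i\otimes\G(-m)\to\E_i$. By induction it is affine of finite type.

(ii) Apply Lemma \ref{lem:lift} to the smooth cover $S=A_n$, with $m$ so large that $\Ext^1(\cP,\F_n)=0$. Then $Y\to S\times_{\B_n}\B_{n+1}$ is a torsor under the vector bundle $V'=\uHom(\cP,\F_n)$. By Section \ref{ss:prel}, $\uHom(\K,\F_n)$ is closed in a vector bundle $V''$, and $V'$ acts by translation through a linear map $V'\to V''$. The kernel of this map at a closed point $s$ is $\Hom(\E_{n,s},\F_n)=\Hom(\F,\F_n)=0$. So $V'$ is a subbundle of $V''$, and $Y/V'$ is a closed subscheme of $V''/V'$.
\end{proof}

\subsection{The map to a Grassmann bundle}
\begin{proposition}\label{prop:gr}
Let $\mathfrak U\subset\M(P)$ be a quasi-compact open substack. For all $n\gg0$ and every morphism $A\to\B_n$ from an affine scheme of finite type, $\mathfrak U\times_{\B_n}A$ is a quasi-projective scheme.
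\end{proposition}
\begin{proof}
Choose $m$ such that all sheaves in $\mathfrak U$ are $m$-regular. The kernel $\K$ of $W_m(\E)\otimes\G(-m)\to\E$ is flat over $\mathfrak U$; choose $m'$ such that its fibres are $m'$-regular. The loci where
\[ \Hom\bigl(\G(-m)\oplus\G(-m'),\E(-n\D)\bigr)=0 \]
are open and increase with $n$. They cover $\mathfrak U$ by \eqref{D} and Lemma \ref{lem:van}, so they equal $\mathfrak U$ for $n\gg0$. Fix such an $n$. For any two families $\E,\E'\in\mathfrak U(S)$ we get
\begin{equation}\label{eq:hom0}
\Hom(\E,\E'(-n\D))=0,\qquad \Hom(\K,\E'(-n\D))=0 .
\end{equation}

Choose a surjection $\G(-l)^{\oplus r}\to\G(-m)$ such that $\F_0,\dots,\F_{n-1}$ are $l$-regular. Then $\mathcal W=W_l(\E_n)^{\oplus r}$ is a vector bundle on $\B_n$. Over $\mathfrak U$, the composition
\[ W_m(\E)\longrightarrow p_*\mathcal Hom(\G(-m),\E_n)\hookrightarrow\mathcal W \]
is injective on fibres. It defines a morphism from $\mathfrak U$ to the Grassmann bundle $\mathrm{Gr}\to\B_n$ of subbundles of $\mathcal W$ of rank $P(m)$.

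We claim that this morphism is fully faithful. Let $\E,\E'\in\mathfrak U(S)$, and let $g\colon\E_n\to\E'_n$ be an isomorphism in $\B_n$ which carries $W_m(\E)$ to $W_m(\E')$. The map
\[ W_m(\E)\otimes\G(-m)\xrightarrow{\ g\ }W_m(\E')\otimes\G(-m)\longrightarrow\E' \]
agrees modulo $\I^n$ with the evaluation map of $\E$ followed by $g$. So it sends $\K$ to $\E'(-n\D)$, hence to zero by \eqref{eq:hom0}. Thus $g$ lifts to a map $\E\to\E'$, which is unique by \eqref{eq:hom0}. The lift of $g^{-1}$ is its inverse. This proves the claim.

So $\mathfrak U\times_{\B_n}A\to\mathrm{Gr}\times_{\B_n}A$ is a monomorphism of finite type to a quasi-projective scheme. It is representable, separated and quasi-finite, hence quasi-affine by Zariski's main theorem \cite[Thm.~A.2]{LMB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
For $n\gg0$, the $U_n$-torsor $\mathfrak U\times_{\B_n}A_n$ over $\mathfrak U$ is quasi-projective. Under \eqref{V}, $\B_n$ is itself an affine scheme by Proposition \ref{prop:B}(ii), and we can take $A=\B_n$.
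\end{proof}

\section{Boundedness}\label{sec:bdd}

In this section and in the next one we assume \eqref{P}. We use Kleiman's criterion \cite[Thm.~1.7.8]{HL3}: a set of $e$-dimensional sheaves $E$ on a projective scheme, with a fixed Hilbert polynomial, is bounded if each of them admits a regular sequence of hyperplanes $H_1,\dots,H_e$ for which the numbers $h^0(E_{|H_1\cap\dots\cap H_i})$, $0\le i\le e$, are bounded independently of $E$.

\begin{theorem}\label{thm:bdd}
The stack $\M(P)$ is of finite type over $k$.
\end{theorem}
\begin{proof}
Let $\E$ be a $k$-point and $E=F_\G(\E)$. The section $t$ is a nonzerodivisor on $E$, and $E_{|D}=F_\G(\E_{|a\D})$ has a filtration with associated graded sheaf $F$.

Let $k'$ be the function field of the space of $e$-tuples of hyperplanes, and let $H_1,\dots,H_e$ be the generic tuple. Set $X_i=X_{k'}\cap H_1\cap\dots\cap H_i$. The projection $X_i\to X$ is a localization of a fibre product of projective bundles. So it is flat, and the preimage of an integral subscheme $Z$ with $\dim Z\ge i$ is integral of dimension $\dim Z-i$. If $\dim Z>i$, then $L$ has the same degree on $Z$ and on its preimage. Let $E^{(i)},F^{(i)}$ be the pullbacks of $E,F$ to $X_i$. It follows that $H_1,\dots,H_e$ is $E$-regular, and that for $i\le e-2$ Lemma \ref{lem:van} applies to all twists of $E^{(i)}$ and $F^{(i)}$.

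Now use the exact sequences $0\to E^{(i)}\otimes L^{j-1}\to E^{(i)}\otimes L^j\to E^{(i)}_{|D}\otimes L^j\to0$ and Lemma \ref{lem:van} for $E^{(i)}(l)$. For $i\le e-2$ and every $l$ we obtain
\[
h^0(E^{(i)}(l))\le\sum_{j\ge0}h^0(F^{(i)}(l)\otimes L^{-j}),\qquad
h^2(E^{(e-2)}(l))\le\sum_{j\ge1}h^1(F^{(e-2)}(l)\otimes L^{j}).
\]
Both sums are finite by the same lemma, and do not depend on $\E$. The Euler characteristic of $E^{(e-2)}(-1)$ is determined by $P$, so $h^1(E^{(e-2)}(-1))$ is bounded. Hence so is
\[ h^0(E^{(e-1)})\le h^0(E^{(e-2)})+h^1(E^{(e-2)}(-1)). \]
Finally, $h^0(E^{(e)})$ is the multiplicity of $P$.

By Kleiman's criterion over an algebraic closure of $k'$, there is an $m$ such that all the sheaves $\E$ are $m$-regular. They are then quotients of $\G(-m)^{\oplus P(m)}$ with Hilbert polynomial $P$, and these are parameterized by a projective scheme \cite{OS}. As $\M(P)$ is of finite type over the stack of coherent sheaves, it is quasi-compact.
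\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
With $n_0$ as in \eqref{eq:n0}, set
\[ U=U_{n_0},\qquad Q=\M(P)\times_{\B_{n_0}}A_{n_0},\qquad A^{(n)}=\B_n\times_{\B_{n_0}}A_{n_0}\quad(n\ge n_0). \]
Then $\M(P)=[Q/U]$, and $U$ is trivial under \eqref{V}. By Proposition \ref{prop:B}, each $A^{(n)}$ is an affine scheme of finite type. Since $Q=\M(P)\times_{\B_n}A^{(n)}$ for all $n\ge n_0$, it is quasi-projective by Theorem \ref{thm:bdd} and Proposition \ref{prop:gr}.
\end{proof}

\section{Projectivity over an affine scheme}\label{sec:proper}

In this section $\cO(\D)$ is semiample, and we prove Theorem \ref{thm:main}(ii). The morphisms $Q\to A^{(n)}$ are not proper in general: for instance, they are constant on the ideal sheaves of points outside $\D$. We construct further functions on $Q$, which detect what escapes towards $\D$, and then check the valuative criterion.

Enlarging $a$, we may assume that $L$ is globally generated. Let $B=\operatorname{Sym}H^0(L)$, let $\E$ be the universal sheaf on $\X\times Q$, and $E=F_\G(\E)$. Keeping $Q$ fixed, we replace $\G$ by $\G(-l)$ with $l\gg0$. By Serre's theorems, first for the morphism $X\to\operatorname{Proj}B$ and then for $\operatorname{Proj}B$, we may assume that for all $m\gg0$
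\begin{equation}\label{eq:serre}
\text{$F\otimes L^m$ and all fibres of $E\otimes L^m$ are globally generated, with no higher cohomology.}
\end{equation}

Let $A^{(\infty)}=\varprojlim A^{(n)}$. This is an affine scheme, and $Q$ maps to it. Over any $A^{(\infty)}$-scheme $S$ we have compatible objects $\E_n\in\B_n(S)$. We set $\hat E_n=F_\G(\E_{an})$. There are exact sequences of $S$-flat sheaves
\begin{equation}\label{eq:hat}
0\to\hat E_n\otimes L^{-i}\xrightarrow{\ t^i\ }\hat E_{n+i}\to\hat E_i\to0 ,
\end{equation}
and $\hat E_1$ has a filtration with associated graded sheaf $F$. Over $Q$ we have $\hat E_n=E_{|nD}$.

\subsection*{Step 1: functions on $Q$}
The following construction resembles that of tau functions on the infinite Grassmannian \cite{SW}. Fix $y\in H^0(L)$ and $m$ such that \eqref{eq:serre} holds for $m-1$ and $m$. Let $h=h^0(F\otimes L^m)$ and let $z$ be a variable. Over an affine $A^{(\infty)}$-scheme $S=\Spec\mathcal R$ put
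\[ N_n=\operatorname{coker}\bigl(t-zy\colon\ \hat E_n\otimes L^{m-1}\otimes k[z]/(z^n)\to\hat E_n\otimes L^m\otimes k[z]/(z^n)\bigr). \]
Since $t^n=z^ny^n=0$ on the cokernel, it does not change if $\hat E_n$ is replaced by $\varprojlim_i\hat E_i$. On this limit $t$ is injective by \eqref{eq:hat}, so $t-zy$ is injective modulo every power of $z$. The snake lemma gives exact sequences
\[ 0\to N_1\xrightarrow{\ z^n\ }N_{n+1}\to N_n\to0,\qquad N_1=\hat E_1\otimes L^m . \]
By \eqref{eq:serre}, $H^1(N_1)=0$ and $H^0(N_1)$ is free of rank $h$. So a basis of $H^0(N_1)$ lifts to an isomorphism $\varprojlim H^0(N_n)\simeq\mathcal R[[z]]^h$. We choose it once over $A^{(\infty)}$ and pull it back to every $S$.

Suppose now that $S$ maps to $Q$, and let $V_i=H^0(E_S\otimes L^i)$. Restriction of sections gives a complex of finite projective $\mathcal R[[z]]$-modules
\begin{equation}\label{eq:cx}
0\to V_{m-1}[[z]]\xrightarrow{\ t-zy\ }V_m[[z]]\xrightarrow{\ \rho\ }\mathcal R[[z]]^h\to0 .
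\end{equation}
It is exact modulo $z$, hence exact. Its determinant is an isomorphism $\theta(z)\colon\det V_{m-1}[[z]]\to\det V_m[[z]]$. The ratio $\theta(z)/\theta(0)$ is compatible with base change, so it defines a series
\begin{equation}\label{eq:u}
u_{y,m}(z)\in1+z\,H^0(Q,\cO_Q)[[z]] .
\end{equation}

\subsection*{Step 2: lattices}
Let $R$ be an arbitrary valuation ring over $k$, with fraction field $K$ and residue field $\kappa$. Take a $K$-point of $Q$, with sheaves $\E_K$ and $E_K$, at which all global functions of $Q$ have values in $R$. In Steps 2--4 we extend it to an $R$-point. As $A^{(\infty)}$ is affine, we already have an $R$-point of $A^{(\infty)}$. So we have sheaves $\E_n$ and $\hat E_n$ over $R$, with $\hat E_n\subset\hat E_n\otimes K=E_{K|nD}$.

For a line bundle $M$ on $X$ define
\begin{align*}
\Lambda(M)&=\{\sigma\in H^0(E_K\otimes M)\ :\ \sigma_{|nD}\in H^0(\hat E_n\otimes M)\text{ for all }n\},\\
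C(M)&=\varprojlim_nH^0(\hat E_n\otimes\kappa\otimes M).
\end{align*}

\begin{lemma}\label{lem:lattice}
$\Lambda(M)$ is a finite free $R$-module with $\Lambda(M)\otimes K=H^0(E_K\otimes M)$. The space $C(M)$ is finite-dimensional, and $\Lambda(M)\otimes\kappa\to C(M)$ is injective.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:van} there is an $n$ such that $H^0(E_K\otimes M\otimes L^{-n})=0$ and $H^0(F\otimes M\otimes L^{-i})=0$ for all $i\ge n$. By \eqref{eq:hat}, for every $R$-module $J$ and all $i\ge n$, the map
\[ H^0(\hat E_{i+1}\otimes M\otimes J)\to H^0(\hat E_i\otimes M\otimes J) \]
is injective. Taking $J=\kappa$ shows that $C(M)$ is finite-dimensional. Taking $J=K/R$ shows that the condition defining $\Lambda(M)$ need only be checked for this $n$.

Choose a locally split injection $M\to\cO_X(l)^{\oplus r}$, with $l$ so large that $F\otimes L^{-i}(l)$ has no higher cohomology for $0\le i<n$. Then $W=H^0(\hat E_n(l))^{\oplus r}$ is finite free, and $H^0(\hat E_n\otimes M\otimes J)$ injects into $W\otimes J$ for every $J$. Hence $H^0(E_K\otimes M)\subset W\otimes K$, and $\Lambda(M)=H^0(E_K\otimes M)\cap W$. The module $W/\Lambda(M)$ is finite and torsion-free, hence free. So $\Lambda(M)$ is a direct summand of $W$. The injection $\Lambda(M)\otimes\kappa\to W\otimes\kappa$ factors through $C(M)$.
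\end{proof}

\subsection*{Step 3: the lattices generate the framing}
Set $\Gamma_m=\Lambda(L^m)$.

\begin{lemma}\label{lem:key}
The restriction $\Gamma_m\to H^0(\hat E_1\otimes L^m)$ is surjective for $m\gg0$.
\end{lemma}
\begin{proof}
Write $C_m=C(L^m)$ and $\bar\Gamma_m=\Gamma_m\otimes\kappa\subset C_m$. By \eqref{eq:hat} there are exact sequences
\begin{equation}\label{eq:C}
0\to C_{m-1}\xrightarrow{\ t\ }C_m\to H^0(\hat E_1\otimes\kappa\otimes L^m).
\end{equation}
The sum of the right-hand terms over $m\ge0$ is a finitely generated $B\otimes\kappa$-module. Hence so is $\bigoplus_{m\ge0}C_m$, and so is its quotient $T=\bigoplus_{m\ge0}C_m/\bar\Gamma_m$. As $k$ is infinite, we can choose $y\in H^0(L)$ outside all the associated primes of $T$ other than the irrelevant ideal. Then $y\colon T_{m-1}\to T_m$ is injective for $m\gg0$. Fix such an $m$, large enough for Step 1.

The complex \eqref{eq:cx} over $K$ is obtained by extension of scalars from
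\[ \Gamma_{m-1}[[z]]\xrightarrow{\ t-zy\ }\Gamma_m[[z]]\xrightarrow{\ \rho\ }R[[z]]^h . \]
By \eqref{eq:C}, $t$ is injective on $\bar\Gamma_{m-1}$. So $\Gamma_m=t\Gamma_{m-1}\oplus\Gamma'$, with $\Gamma'$ free of rank $h$. The map $(\Gamma_{m-1}\oplus\Gamma')[[z]]\to\Gamma_m[[z]]$ given by $t-zy$ and the inclusion is then an isomorphism. Choose bases over $R$, and let $\epsilon(z)\in R[[z]]^\times$ be its determinant. Let $\delta(z)\in R[[z]]$ be the determinant of $\rho\colon\Gamma'[[z]]\to R[[z]]^h$. Over $K$ we have $\theta(z)=\epsilon(z)/\delta(z)$, whence
\[ \delta(z)=\delta(0)\cdot\frac{\epsilon(z)}{\epsilon(0)\,u_{y,m}(z)} . \]
By \eqref{eq:u} and the assumption on the $K$-point, $u_{y,m}(z)$ is a unit of $R[[z]]$. Therefore $\delta(0)$ divides $\delta(z)$ in $R[[z]]$.

We show next that the image of $\delta(z)$ in $\kappa[[z]]$ is nonzero. The reduction $\bar\rho$ of $\rho$ is defined on all of $C_m[[z]]$. Applying \eqref{eq:C} order by order in $z$, we see that its kernel there is $(t-zy)C_{m-1}[[z]]$. Let $\sigma\in(\Gamma'\otimes\kappa)[[z]]$ satisfy $\bar\rho(\sigma)=0$, and write $\sigma=(t-zy)\tau$ with $\tau\in C_{m-1}[[z]]$. Since $y\colon T_{m-1}\to T_m$ is injective, some maximal minor of $t-zy$ is a nonzero polynomial in $z$. So $t-zy$ is injective on $T_{m-1}[[z]]$, and $\tau\in\bar\Gamma_{m-1}[[z]]$. As $\epsilon(z)$ is a unit, this forces $\sigma=0$.

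Thus $\delta(z)$ has nonzero reduction, so $\delta(0)$ is a unit of $R$. This says that $\Gamma'\to H^0(\hat E_1\otimes L^m)$ is an isomorphism.
\end{proof}

\subsection*{Step 4: the limit sheaf}
Let $\Lambda=\bigoplus_{l\ge0}\Lambda(\cO_X(l))$, and let $E_R\subset E_K$ be the associated quasi-coherent sheaf on $X_R$. It is $R$-flat, has generic fibre $E_K$, and maps compatibly to all the $\hat E_n$. Put $G=E_R\otimes\kappa$.

\begin{lemma}\label{lem:limit}
$G$ is coherent and pure of dimension $e$, the sheaf $E_R$ is of finite type, and $E_{R|nD}\to\hat E_n$ is an isomorphism for all $n$.
\end{lemma}
\begin{proof}
Let $G_i\subset G$ be the coherent sheaf associated with the submodule of $\Lambda\otimes\kappa$ generated in degrees $\le i$. Then $G=\bigcup_iG_i$. For $l\gg0$, Lemma \ref{lem:lattice} gives
\[ H^0(G_i(l))\subset\Lambda(\cO_X(l))\otimes\kappa\subset C(\cO_X(l)). \]
So the Hilbert polynomials satisfy $P_{G_i}\le P_{E_K}$, and every nonzero coherent subsheaf of $G$ has nonzero image in some $\hat E_n\otimes\kappa$.

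By \eqref{eq:hat}, a section of $\hat E_{n+1}\otimes\kappa$ killed by $t$ vanishes in $\hat E_n\otimes\kappa$. Hence $t$ is a nonzerodivisor on $G$. A coherent subsheaf of $G$ of dimension $<e$ therefore restricts on $nD$ to a sheaf of dimension $<e-1$. It then maps to zero in the pure sheaves $\hat E_n\otimes\kappa$, and must vanish. Thus each nonzero $G_i$ is pure of dimension $e$.

We show next that $G_i$ has the same multiplicity as $E_K$ for large $i$. Take $m\gg0$ and let $E'$ be the image of $\Gamma_m\otimes L^{-m}\to E_K$. It is contained in $E_R$, because $H^0(L^{-m}(l))\cdot\Gamma_m\subset\Lambda$. It surjects onto $\hat E_1$ by Lemma \ref{lem:key} and \eqref{eq:serre}. It is the flat limit of $E_K$ in the Quot scheme of $\Gamma_m\otimes L^{-m}$. Let $G'$ and $G''$ be the image and the kernel of $E'\otimes\kappa\to G$.

For a coherent sheaf $N$ write $\Delta N(l)=\chi(N(l))-\chi(N(l)\otimes L^{-1})$. This is the Hilbert polynomial of the restriction of $N$ to any member of $|L|$ which avoids its associated points. In particular $\Delta N\ge0$ for large $l$. By flatness,
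\[ \Delta G'+\Delta G''=\Delta E_K=P_F . \]
Since $G'_{|D}$ surjects onto $\hat E_1\otimes\kappa$, we have $\Delta G'\ge P_F$. Hence $\Delta G''=0$, and \eqref{D} gives $\dim G''<e$. So $G'$ has the multiplicity of $E_K$, and so does every $G_i$ containing it.

For these $i$, the coefficient of $l^{e-1}/(e-1)!$ in $P_{G_i}$ increases by nonnegative integers and is bounded by that in $P_{E_K}$. So $\dim G_{i+1}/G_i\le e-2$ for $i\gg0$. With the duals of Lemma \ref{lem:van}, we then have $G_i\subset G_i^{**}=G_{i+1}^{**}$ \cite[Props.~1.1.6 and 1.1.10]{HL3}. The chain $(G_i)$ thus lies in one coherent sheaf, and stabilizes. So $G$ is coherent and pure.

By Lemma \ref{lem:lattice}, $\Lambda\otimes\kappa$ injects into $\bigoplus_{l\ge0}H^0(G(l))$, so it is finitely generated. By Nakayama's lemma, applied in each degree, so is $\Lambda$. Thus $E_R$ is of finite type. Over a valuation ring, flat sheaves of finite type are finitely presented \cite[Tag 053E]{St}. As $t$ is a nonzerodivisor on the closed fibre, $E_{R|nD}$ is $R$-flat. The map $E_{R|nD}\to\hat E_n$ is an isomorphism over $K$, hence injective. It is surjective for $n=1$, hence for all $n$.
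\end{proof}

We return to the stack. Let $\E_R$ be the image of $\pi^*E_R\otimes\G\to\E_K$. It is flat and of finite type, hence finitely presented, and its generic fibre is $\E_K$. Put $\mathcal A=\pi_*\mathcal End(\G)$. By the projection formula, $F_\G(\E_R)$ is the $\mathcal A$-submodule of $E_K$ generated by $E_R$. The algebra $\mathcal A$ acts on every $\hat E_n$, so $\Lambda$ is stable under $\bigoplus_{l\ge0}H^0(\mathcal A(l))$. Therefore $F_\G(\E_R)=E_R$.

It follows that the closed fibre of $\E_R$ is pure, and so are all its fibres by openness. The map $\E_R\to\E_{an}\otimes K$ takes values in $\E_{an}$, because $\pi^*E_R\otimes\G$ maps there through $\pi^*\hat E_n\otimes\G$. The map $\E_{R|an\D}\to\E_{an}$ is an isomorphism, since it becomes one after applying $F_\G$. Thus $\E_R$ and the given $R$-point of $A_{n_0}$ define the required $R$-point of $Q$.

\subsection*{Step 5: finite generation}
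\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By Steps 2--4 and the valuative criterion, $Q$ is proper over $\Spec O$, where $O=H^0(Q,\cO_Q)$. The rest is formal (cf.\ \cite{GL}). Write $O$ as the union of its finitely generated subalgebras $O_i$. Let $\bar Q$ be a projective compactification of $Q$, and let $\Sigma_i$ be the scheme-theoretic image of $Q$ in $\bar Q\times\Spec O_i$. The limit of the $\Sigma_i$ is the scheme-theoretic image of $Q$ in $\bar Q\times\Spec O$, which is $Q$ by properness. So the preimages of $\bar Q\setminus Q$ in the $\Sigma_i$ have empty limit. They are quasi-compact with affine transition maps, so one of them is empty. For this $i$, the scheme $Q=\Sigma_i$ is projective over $\Spec O_i$. Hence $O$ is finite over $O_i$, and $Q$ is projective over $\Spec O$.
\end{proof}

\begin{remark}\label{rem:good}
In the setting of \cite[Thm.~1.3]{BS}, $\D$ is a smooth integral curve with $\D^2>0$ on a surface. So \eqref{D} and \eqref{P} hold. Moreover $L$ is semiample, by the Zariski--Fujita theorem that a line bundle which is ample on its base locus is semiample \cite{Fu}. A framing bundle of rank $r$ and slope $\mu$ is called good there if all its subsheaves have slope at most $\mu+A_0$, for some $0\le A_0<\D^2/r$. Its quotients then have slope at least $\mu-(r-1)A_0$. The image of a nonzero map $\F\to\F(-j\D)$ would give $\mu-(r-1)A_0\le\mu+A_0-j\D^2$, which is impossible for $j\ge1$. So good framing bundles satisfy \eqref{V}.
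\end{remark}

\section{Two examples}\label{sec:ex}

In this section we show in two ways that condition \eqref{V} cannot be weakened.

\subsection{Projective completions of the normal bundle}
\begin{proposition}\label{prop:sharp}
Let $\D$ be an irreducible projective stack of dimension $e-1$, $\mathcal N$ a line bundle of positive degree on it, and $\F$ a pure sheaf of dimension $e-1$. Let $p\colon\X\to\D$ be the projective completion of $\mathcal N$, with $\D$ embedded as the zero section. If \eqref{V} fails, some $(\D,\F)$-framed sheaf on $\X$ has a nontrivial automorphism.
\end{proposition}
\begin{proof}
Let $v\colon\F\to\F\otimes\mathcal N^{-j}$ be nonzero, with $j\ge1$, and let $\tau$ be the tautological section of $p^*\mathcal N$ on the total space of $\mathcal N$. Then $\nu=\tau^jp^*v$ is an endomorphism of $p^*\F$ with poles along the section at infinity, and it vanishes on $\D$. It is nilpotent by \eqref{eq:n0}. So $\E=\sum_{i\ge0}\nu^i(p^*\F)$ is coherent and pure, and equals $p^*\F$ near $\D$. It has the framed automorphism $1+\nu$.
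\end{proof}

\subsection{A simplifying framing whose moduli space is not a scheme}
We work over $\C$, and the notation from here on is independent of the previous sections. The example is built on the space $\mathfrak{so}_3$ of skew-symmetric $3\times3$ matrices, the classical example of a space of singular matrices with full noncommutative rank. Free unipotent actions whose quotients are not schemes are well known, see \cite{AD}. For the use of sections of line bundles to detect such spaces, see also \cite{FWZ}.

\subsubsection*{The surface and the framing bundle}
Let $X$ be the blowup of $\mathbb P^2$ at $48$ very general points of a smooth curve of degree $7$. Let $D$ be the strict transform of the curve, $I=\cO_X(-D)$ and $N=\cO_D(D)$. Then $D$ has genus $15$ and $D^2=1$. The restriction $\Pic X\to\Pic D$ is injective, so $D$ meets every curve and is ample by Nakai's criterion. As $N$ is a general line bundle of degree one, $H^0(N)=H^0(N^2)=0$. We write $\deg E=c_1(E)\cdot D$.

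Choose very general $\alpha,\beta\in\Pic^0D$ and put $\gamma=\alpha^{-9}\beta^{-3}$. The group $\Pic X$ is countable, and a general line bundle of degree $\le14$ on $D$ has no sections. Therefore
\begin{equation}\label{eq:gen}
H^0(D,\alpha^i\beta^j\otimes M)=0\qquad\text{for }(i,j)\ne(0,0),\ M\in\Pic X,\ \deg M\le14 .
\end{equation}
In particular, for $\lambda,\lambda'\in\{\alpha,\beta,\gamma\}$ and $j\le2$,
\begin{equation}\label{eq:letters}
\Hom(\lambda,\lambda'\otimes N^j)=0\qquad\text{unless $\lambda=\lambda'$ and $j=0$.}
\end{equation}

Three independent classes in the $14$-dimensional space $\Ext^1(\beta,\alpha)$ define an extension
\[ 0\to\alpha\otimes\C^3\to B\to\beta\to0\qquad\text{with}\qquad\Hom(B,\alpha)=0 . \]
The bundle $W=(B\otimes\C^3)\oplus\gamma$ has rank $13$ and trivial determinant. The algebra $A=M_3(\C)\times\C$ acts on it. Identify its subbundle $\alpha\otimes\C^3\otimes\C^3$ with $\alpha\otimes M_3(\C)$ in such a way that $M_3(\C)$ acts by left multiplication. Let
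\[ W_1=\alpha\otimes\C\cdot\mathrm{Id},\qquad W_2=\alpha\otimes\mathfrak{so}_3,\qquad
\mathfrak n=\{w\in A: wW_1\subset W_2\}=\mathfrak{so}_3\times\C . \]
Our framing bundle is $F=F_0\oplus(F_1\otimes N^{-1})\oplus(F_2\otimes N^{-2})$, where
\[ F_0=W_2,\qquad F_1=(W/W_2)\oplus W_1,\qquad F_2=W/W_1 \]
have ranks $3$, $11$ and $12$.

\begin{lemma}\label{lem:rank}
Every homomorphism $F\to F\otimes N^{-1}$ has rank at most $10$.
\end{lemma}
\begin{proof}
By \eqref{eq:letters}, its only components are maps $F_1\to F_0$ and $F_2\to F_1$. The first vanishes on $W/W_2$, because $\Hom(W,\alpha)=0$, so it has rank at most $1$. The second is the sum of a map $\gamma\to\gamma$ and a map $\varphi\colon(B\otimes\C^3)/W_1\to(B\otimes\C^3)/W_2$.

Let $w\in M_3(\C)$ be the map induced by $\varphi$ on $\beta\otimes\C^3$. The two maps $B\otimes\C^3\to(B\otimes\C^3)/W_2$ given by $\varphi$ and by $w$ differ by a map to a sum of copies of $\alpha$, so they agree. Thus $wW_1\subset W_2$, that is, $w$ is skew-symmetric. Then $w$ has rank at most $2$, and $\varphi$ has rank at most $8$.
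\end{proof}

\begin{lemma}\label{lem:13}
Let $E$ be a torsion-free sheaf on $X$. Assume that $E_{|D}$ has a filtration whose quotients $\ell_i$ are line bundles of the form $\lambda\otimes N^j$, with $\lambda\in\{\alpha,\beta,\gamma\}$. Let $d_s$ be the sum of the $s$ largest of their degrees, and let $S\subset E$ be a saturated subsheaf of rank $s$. Then $\deg S\le d_s$, and if $\deg S\ge d_s-14$, then $13$ divides $s$.
\end{lemma}
\begin{proof}
Both $E$ and $S$ are locally free near $D$, and $S_{|D}\subset E_{|D}$. Intersecting with the filtration, we get a nonzero map from $\det S_{|D}$ to the tensor product of $s$ of the $\ell_i$. This proves the inequality. Suppose that $\alpha,\beta,\gamma$ occur $x,y,z$ times in this product. If $\deg S\ge d_s-14$, then \eqref{eq:gen} gives $x=9z$ and $y=3z$, so that $s=13z$.
\end{proof}

\begin{proposition}\label{prop:simpl}
$\Hom(E,E'(-D))=0$ for any two $(D,F)$-framed torsion-free sheaves $E,E'$. Hence $\M(P)$ is a separated algebraic space for every $P$.
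\end{proposition}
\begin{proof}
Let $f\colon E\to E'(-D)$ have image $J$ of rank $s\ge1$. For $F$ the degrees of the $\ell_i$ are $0,-1,-2$, with multiplicities $3,11,12$. So $d_s\le3-s$, and the sum of the $s$ smallest degrees is at least $-s-12$. Lemma \ref{lem:13} for $\ker f$ gives $\deg J\ge-s-12$. Let $S$ be the saturation of $J(D)$ in $E'$. Then
\[ -12\le\deg J(D)\le\deg S\le d_s\le3-s . \]
Thus $s\le15$ and $d_s-\deg S\le14$. By Lemma \ref{lem:13}, $s=13$, and so $\deg S-\deg J(D)\le2$. Since $D$ is ample and $D^2=1$, the sheaf $S/J(D)$ has length at most $2$ at the generic point of $D$. So $f_{|D}$ has rank at least $11$, contradicting Lemma \ref{lem:rank}.

By Section \ref{ss:prel} the vanishing holds for all families. So framed families have no automorphisms, and $\M(P)$ is an algebraic space. Consider two families over a discrete valuation ring with uniformizer $\varpi$, and an isomorphism $g$ of their generic fibres. Let $n\ge0$ be minimal such that $\varpi^ng$ extends. If $n>0$, its restriction to the closed fibre is nonzero and vanishes on $D$, which is impossible. So $g$ extends, and so does $g^{-1}$. Hence $\M(P)$ is separated.
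\end{proof}

\subsubsection*{A family of framed bundles}
Let $C=3D$. As $C$ is a curve, $\alpha$, $\beta$ and the three extension classes lift to $C$. We obtain lifts $\tilde W_1,\tilde W_2\subset\tilde W$ of $W_1,W_2\subset W$, where $A$ acts on $\tilde W$ and $\det\tilde W$ is trivial.

\begin{lemma}\label{lem:G}
There is a vector bundle $G$ on $X$ with $G_{|C}\simeq\tilde W$. It satisfies $\Hom(G,G(2D))=\C$.
\end{lemma}
\begin{proof}
For $m\gg0$, fourteen general sections generate $\tilde W(m)$. This gives an exact sequence
\[ 0\to\cO_C(-13m)\to\cO_C^{\oplus14}\to\tilde W(m)\to0 . \]
The first map is given by fourteen sections of $\cO_C(13m)$ without common zeros. For $m\gg0$ they lift to $X$, and general lifts have no common zeros, since $\cO_X(13m)(-C)$ is globally generated. Let $G(m)$ be the cokernel of the resulting map $\cO_X(-13m)\to\cO_X^{\oplus14}$.

By \eqref{eq:letters}, $\Hom(W,W\otimes N^j)=0$ for $j=1,2$. So $\Hom(G,G(2D))=\operatorname{End}G$. By Lemma \ref{lem:13}, the kernel of a nonzero endomorphism has degree $\le0$. The saturation of its image then has degree $\ge0$, hence rank $13$. So $\operatorname{End}G$ is a finite-dimensional $\C$-algebra without zero divisors, and equals $\C$.
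\end{proof}

Consider the flag of bundles on $C$
\[ \Phi_0=\tilde W_2\oplus0\ \subset\ \Phi_1=\tilde W\oplus\tilde W_1\ \subset\ \Phi_2=\tilde W\oplus\tilde W , \]
and the subsheaf $\Xi=\Phi_0+I\Phi_1+I^2\Phi_2$. We have $I\Xi=I\Phi_0+I^2\Phi_1$. A local basis adapted to the flag shows that the inclusions $I^i\Phi_i\subset\Xi$ induce an isomorphism $F\simeq\Xi/I\Xi$.

The group $H=\mathrm{GL}_2(A)=\mathrm{GL}_6\times\mathrm{GL}_2$ acts on $\Phi_2=(G\oplus G)_{|C}$. For $h\in H$, let $E_h\subset G\oplus G$ be the preimage of $h\Xi$. It is locally free and contains $I^2(G\oplus G)$. It is framed by
\[ E_{h|D}=h\Xi/Ih\Xi\xrightarrow{\ h^{-1}\ }\Xi/I\Xi=F . \]
These bundles form a family over $H$, which defines a morphism $\psi\colon H\to\M(P)$ for some $P$. For $b\in A$ let $n(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)\in H$, and let $U_0=n(\mathfrak n)$. We embed $\mathrm{SL}_2$ in $H$ through $\C\subset A$.

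\begin{lemma}\label{lem:psi}
The morphism $\psi$ is invariant under left multiplication by $\mathrm{SL}_2$ and right multiplication by $U_0$. It is not constant on $n(A)$.
\end{lemma}
\begin{proof}
An element $g\in\mathrm{SL}_2$ acts on $G\oplus G$ and induces a framed isomorphism $E_h\simeq E_{gh}$. If $v\in U_0$, then $v-1$ maps $\Phi_2$ to $\Phi_1$, $\Phi_1$ to $\Phi_0$, and $\Phi_0$ to zero. So $(v-1)\Xi\subset I\Xi$, and $E_{hv}=E_h$ as framed bundles.

Let $h=n(b)$ and suppose that $\psi(h)=\psi(1)$. By Lemma \ref{lem:G}, an isomorphism $E_1\to E_h$ is induced by a matrix $g\in M_2(\C)$. Compatibility with the framings says that $x=h^{-1}g-1\in M_2(A)$ satisfies $x\Xi\subset I\Xi$. Applying this to $I^2\Phi_2$ and to $I\Phi_1$, we find that on $D$ the map $x$ sends $W\oplus W$ to $W\oplus W_1$, and $W\oplus W_1$ to $W_2\oplus0$. An element of $A$ which maps $W$ into $\alpha\otimes M_3(\C)$ is zero. So $x_{11}=x_{21}=x_{22}=0$ and $x_{12}\in\mathfrak n$. Then $g=n(b+x_{12})$, so $b\in\C+\mathfrak n$. This subspace has dimension $5$, while $\dim A=10$.
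\end{proof}

\begin{lemma}\label{lem:inv}
Every regular function $f$ on $H$ which is left $\mathrm{SL}_2$-invariant and right $U_0$-invariant is constant on $n(A)$.
\end{lemma}
\begin{proof}
Let $\lambda(s)=\operatorname{diag}(s,s^{-1})\in\mathrm{SL}_2\subset H$. Let $H'=\mathrm{SO}_6\times\mathrm{SL}_2\subset\mathrm{GL}_6\times\mathrm{GL}_2$, where $\mathrm{SO}_6$ is defined by the form $\left(\begin{smallmatrix}0&\mathrm{Id}\\\mathrm{Id}&0\end{smallmatrix}\right)$. Then $\lambda$ is a one-parameter subgroup of $H'$, and $\operatorname{Lie}U_0$ is exactly the part of $\operatorname{Lie}H'$ of positive $\lambda$-weight.

In an irreducible representation of $H'$, a nonzero $\lambda$-homogeneous vector fixed by $U_0$ generates the representation under the part of $\operatorname{Lie}H'$ of weight $\le0$. So it has maximal weight. This weight is nonnegative, since $H'$ is semisimple and the weights sum to zero. By complete reducibility, $U_0$-fixed vectors in any rational representation of $H'$ involve only nonnegative weights.

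Applying this to right translations, we get $f(h\lambda(s))=\sum_{i\ge0}s^if_i(h)$ with regular functions $f_i$. Therefore
\[ f(n(b))=f(\lambda(s)n(b))=f(n(s^2b)\lambda(s))=\sum_{i\ge0}s^if_i(n(s^2b)). \]
Letting $s\to0$ gives $f(n(b))=f_0(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
By Proposition \ref{prop:simpl}, $F$ is simplifying and $\M(P)$ is a separated algebraic space. Suppose that the point $\psi(1)$, which is a framed vector bundle, has an affine open neighbourhood $M_0$. As $H$ is affine and $\M(P)$ is separated, $H_0=\psi^{-1}(M_0)$ is affine. So its complement is a divisor, or is empty. The coordinate ring of $H$ is factorial, so $H_0=\{f\ne0\}$ for a regular function $f$ without multiple factors.

By Lemma \ref{lem:psi}, $H_0$ is invariant under $\mathrm{SL}_2\times U_0$. All invertible functions on this group are constant, so $f$ is invariant. Hence every function on $M_0$ pulls back to $f'/f^i$, with $f'$ regular and invariant on $H$. By Lemma \ref{lem:inv}, $n(A)\subset H_0$, and all these pullbacks are constant on $n(A)$. As $M_0$ is affine, $\psi$ is constant on $n(A)$. This contradicts Lemma \ref{lem:psi}.
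\end{proof}

\end{document}
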